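\documentclass[floatfix,10pt,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{An area law for the decay rates of magnon bound states in dissipative XXZ magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parmee and Cooper showed that a two-magnon bound state in an XXZ chain with nonlocal dissipation decays at a rate within the continuum of free-magnon rates. For $m$ magnons, the corresponding window has a width proportional to $m$. We prove that large bound states are confined to a much narrower window, set by their surface. We first determine, up to a factor depending only on the dimension $d$, the largest cooperative contribution to the decay rate of a state with given numbers of magnons and domain walls. We then show that, in the Ising regime and for almost every strength of the dissipation, arbitrarily large bound states exist, and every bound state decays at $m$ times the local rate up to a correction $O(m^{1-1/d}\ln\ln m)$. In chains with strong Ising coupling, bound states exist for every $m$ and every momentum, and the correction for the lowest band has a finite limit. The proofs do not use integrability and allow couplings of infinite range, as for atoms coupled to a lossy photonic crystal waveguide. We also show that the continuum bound extends to all $m$ and $d$, but fails for every spin greater than $1/2$.
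\end{abstract}
\maketitle

\section{Introduction}

Magnons in an easy-axis ferromagnet attract each other and form bound states \cite{Bethe,Wortis}, which have been imaged in optical lattices \cite{Fukuhara}. Large bound states are droplets of reversed spins, whose energy in a closed system is carried by their surface \cite{NS,Kennedy,FS}. When the spins are atoms radiating into a common environment, their emission interferes. A bound state can then be superradiant or subradiant \cite{Longo,PC,ZYM,Poddubny}, and one would like to know by how much.

Parmee and Cooper \cite{PC} gave a general answer for two magnons in a spin-1/2 chain: the rate lies between twice the smallest and twice the largest single-magnon rate. They asked whether this extends to $m$ magnons, to higher dimensions and to larger spin. Since then, Mok \emph{et al.} \cite{Mok} have shown that the largest decay rate of $N$ emitters with delocalised decay is of order $N$ times the largest single-excitation rate (see also Ref.~\cite{Rusconi}). These bounds apply to arbitrary states and make no use of binding, so the window they leave grows at least as fast as the volume. More is known in the integrable case. Zhang \cite{Zhang} recently studied the Bethe strings of the nearest-neighbour chain with complex anisotropy and expressed their growth rates through the mean number of clusters. His dispersion has a finite large-$m$ limit, which gives an area law for that model. The solution does not extend to longer-range couplings or to higher dimensions.

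Here we establish an area law without integrability. There are two difficulties. First, radiative couplings are long ranged and oscillate, so estimating them term by term can give divergent sums. We prove an inequality between the decay rate and the number of domain walls which retains the cancellations and is optimal up to a constant. Second, a non-Hermitian Hamiltonian has no variational principle, so a trial droplet does not locate its spectrum. We use instead the subharmonicity of the spectral radius \cite{Vesentini} to transfer the variational estimate from the closed system to arbitrarily strong dissipation.

In Sec.~\ref{sec:model} we define the model and its bound states. In Sec.~\ref{sec:general} we prove the general bounds. In Sec.~\ref{sec:results} we obtain stronger results for chains and apply them to specific couplings. Section~\ref{sec:discussion} treats larger spin and the limits of our results, and we conclude in Sec.~\ref{sec:conclusions}. The longer derivations are in the Appendices.

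\section{Model}
\label{sec:model}

We place two-level atoms on $\mathbb Z^d$, set $\hbar=1$, and take the master equation
\begin{equation}\label{master}
\dot\rho=-i[H,\rho]+\sum_{i,j}\Gamma_{i-j}\Big(\sigma_j^-\rho\,\sigma_i^+-\tfrac12\{\sigma_i^+\sigma_j^-,\rho\}\Big),
\qquad H=UW+X_V .
\end{equation}
With $n_i=\sigma_i^+\sigma_i^-$, and for any couplings $M_r$, we have defined
\begin{equation}
W=\frac1{2d}\sum_{\av{ij}}(n_i-n_j)^2,\qquad X_M=\sum_{i\ne j}M_{i-j}\,\sigma_i^+\sigma_j^- .
\end{equation}
The term $UW$ is the nearest-neighbour Ising interaction $J_z\sum_{\av{ij}}(\sigma_i^z\sigma_j^z-1)$, with $U=-4dJ_z>0$. We omit a uniform field, which is constant at fixed magnon number $m$. The operator $W$ counts domain walls. It equals $m$ for isolated magnons and $m^{1-1/d}$ for a cubic droplet, and in a chain it is the number of clusters. For $m\ge1$ we always have $W\ge1$.

The couplings $V_r$ and $\Gamma_r$ are real and even, with $V_0=0$. We write $\Gamma=\Gamma_0$ for the local rate and $G_r=\Gamma_r-\Gamma\delta_{r0}$ for the nonlocal part. Let $M(k)=\sum_rM_re^{ik\cdot r}$, and let $\|M\|=\sup_k|M(k)|$ be the norm of the matrix $M_{ij}=M_{i-j}$. We assume that $\Gamma(k)$ is non-negative and bounded. Since $\sum_j\|\sigma_j^-\psi\|^2=m\|\psi\|^2$, we have $\|X_M\|\le m\|M\|$.

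The complex energies of $m$ magnons are given by the spectrum of $K_m-im\Gamma/2$, where
\begin{equation}
K_m=UW+X_J,\qquad J_r=V_r-\tfrac i2G_r .
\end{equation}
An eigenvalue $\Omega$ of $K_m$ has energy and decay rate
\begin{equation}\label{rates}
E=\Re\Omega=\av H,\qquad \gamma=m\Gamma-2\Im\Omega=m\Gamma+\av{X_G},
\end{equation}
where the averages are taken in the normalised right eigenvector. For any other state, the same averages give the mean energy and the instantaneous emission rate. Our $\gamma$ refers to the population, and is twice the amplitude decay rate used in Ref.~\cite{PC}.

Whenever we discuss spectra, we assume that $V(k)$ and $\Gamma(k)$ are continuous. The Fej\'er means of $J$ then approximate $K_m$ in norm by operators of finite range. It follows that the restriction $K_m(Q)$ to total momentum $Q$, which acts on square-summable functions of the relative coordinates, is norm continuous in $Q$. Hence $\spec K_m=\bigcup_Q\spec K_m(Q)$. By taking narrow wave packets, inequalities between the averages of $W$, $X_V$ and $X_G$ also hold at each $Q$.

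The continuum at momentum $Q$ consists of the complex energies of two separated fragments,
\begin{equation}\label{continuum}
\Omega'+\Omega'',\qquad \Omega'\in\spec K_n(Q'),\quad\Omega''\in\spec K_{m-n}(Q-Q'),\quad 0<n<m .
\end{equation}
As in Ref.~\cite{PC}, we call an eigenvector of $K_m(Q)$ a \emph{bound state} if its energy lies below all energies of this continuum.

\section{General Decay Rates of Bound States}
\label{sec:general}

\subsection{The Decay Rate Continuum}

The bound of Ref.~\cite{PC} holds for all $m$ and $d$, and at each total momentum separately. This is an instance of Bendixson's argument \cite{Bendixson}. We regard the state as a symmetric function of $m$ positions which vanishes when two of them coincide. Equation~\eqref{rates} then expresses $\gamma$ as the average of $\sum_a\Gamma(k_a)$ over its momentum distribution. This distribution is supported on the connected set $k_1+\dots+k_m=Q$, so
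\begin{equation}\label{window}
\gamma=\Gamma(k_1)+\dots+\Gamma(k_m)\quad\text{for some momenta with}\quad k_1+\dots+k_m=Q .
\end{equation}
In particular, $|\gamma-m\Gamma|\le m\|G\|$. We now replace the volume $m$ in this estimate by the surface.

\subsection{Decay Rates at Fixed Surface}

For real, even $M$ with $M_0=0$ and $\|M\|<\infty$, and with $|r|=\max_\mu|r_\mu|$, we define
\begin{equation}\label{kappa}
p_M(\ell)^2=\sum_rM_r^2\min(\ell,d|r|),\qquad \kappa_M(\ell)=7\|M\|+2p_M(\ell),\qquad\kappa_M=\kappa_M(\infty).
\end{equation}
Let $\mathcal X_M(m,w)$ be the supremum of $|\av{X_M}|$ over $m$-magnon states with $\av W\le w$. For $M=G$, this is the largest possible value of $|\gamma-m\Gamma|$.

\medskip\noindent\textbf{Result 1.} \emph{We have}
\begin{equation}\label{surface}
\frac{w\,\kappa_M(m/w)}{102\sqrt d}\;\le\;\mathcal X_M(m,w)\;\le\;w\,\kappa_M(m/w).
\end{equation}
\emph{The upper bound holds for all $m$ and $w$, and the lower bound holds for $5m^{1-1/d}\le w\le m$.}
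\medskip

Taking $w=5m^{1-1/d}$ and $m\to\infty$, we see that $|\gamma-m\Gamma|\le C\av W$ holds for all states, with $C$ independent of $m$, if and only if
\begin{equation}\label{krein}
\sum_r|r|\,\Gamma_r^2<\infty .
\end{equation}
For $|\Gamma_r|\sim|r|^{-\alpha}$ with bounded $\Gamma(k)$, this means $\alpha>(d+1)/2$, whereas a term-by-term estimate needs $\alpha>d+1$. In one dimension, bounded functions obeying Eq.~\eqref{krein} form the Krein algebra of Toeplitz theory \cite{BS}. The condition arises because hopping across the surface creates magnon--hole pairs, and it is the analogue of the Hilbert--Schmidt criterion for bosonic pair creation \cite{Shale}.

The lower bound is derived in Appendix~\ref{app:lower}. For the upper bound, the idea is to let each atom use one neighbour to decide whether it is inside or outside a droplet. There are $2d$ columnar coverings of the lattice by nearest-neighbour dimers, and each bond belongs to exactly one of them. Given a state $\psi$ with $\av W\le w$, we can therefore choose a covering in which the number $N_1$ of singly occupied dimers obeys $\av{N_1}\le w$. By continuity, we may assume that all magnons lie in a finite union of dimers and restrict the sums to it.

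Let $\bar\imath$ be the partner of site $i$. We split $\sigma_i^-=A_i+B_i$, where
\begin{equation}\label{AB}
A_i=\sigma_i^-(1-n_{\bar\imath}),\qquad B_i=\sigma_i^-n_{\bar\imath},\qquad \sum_iA_i^\dagger A_i=\sum_iB_iB_i^\dagger=N_1 .
\end{equation}
Let $M'$ be $M$ with the entries inside dimers deleted, so that $\|M'\|\le2\|M\|$. Operators on different dimers commute, and $\sigma_i^+\sigma_{\bar\imath}^-=A_i^\dagger A_{\bar\imath}$. Thus
\begin{equation}\label{split}
X_M=\sum_{i,j}M_{ij}A_i^\dagger A_j+\sum_{i,j}M'_{ij}B_jB_i^\dagger+\sum_i\big(A_i^\dagger Y_i+Y_i^\dagger A_i\big),\qquad Y_i=\sum_jM'_{ij}B_j .
\end{equation}
By Eq.~\eqref{AB}, the averages of the first two sums have modulus at most $\|M\|w$ and $2\|M\|w$.

For the last sum, let $e_i=(1-n_i)(1-n_{\bar\imath})$. This projector commutes with $Y_i$ and obeys $A_i=e_iA_i$, so $\av{A_i^\dagger Y_i}=\av{A_i\psi|Y_ie_i\psi}$. Only terms on the same dimer contribute to $[Y_i^\dagger,Y_i]$, and on one dimer $B_j^\dagger B_l=\delta_{jl}n_jn_{\bar\jmath}$. Dropping the negative part of the commutator gives $Y_i^\dagger Y_i\le Y_iY_i^\dagger+\sum_jM_{ij}^2n_j$. Therefore
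\begin{equation}
\sum_i\|Y_ie_i\psi\|^2\le\sum_i\|Y_i^\dagger\psi\|^2+\av P\le4\|M\|^2w+\av P,\qquad P=\sum_{i,j}M_{ij}^2(1-n_i)n_j .
\end{equation}
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{upper}
|\av{X_M}|\le3\|M\|w+2\sqrt{w\,(4\|M\|^2w+\av P)}\le7\|M\|w+2\sqrt{w\av P}.
\end{equation}
Finally, consider the count $\sum_jn_j(1-n_{j+r})$. It is at most $m$ and is subadditive in $r$. When $r$ is a unit vector, it is half the number of walls in that direction. It is therefore at most $d|r|W$, so $\av P\le w\,p_M(m/w)^2$. This proves the upper bound.

\subsection{The Area Law}

To apply Result 1 to bound states, we assume Eq.~\eqref{krein} and that the closed system is in the Ising regime, by which we mean
\begin{equation}\label{tension}
H\ge uW\quad\text{for some }u>0\text{ and all }m .
\end{equation}
By Result 1, this holds whenever $U>\kappa_V$. For nearest-neighbour exchange $V_1$, it holds in the entire easy-axis phase $U>2d|V_1|$, because $\pm(\sigma_i^+\sigma_j^-+\text{h.c.})\le(n_i-n_j)^2$ \cite{NS,FS}. We make no assumption on the size of the dissipation.

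Equations~\eqref{rates}, \eqref{surface} and \eqref{tension} show that every state obeys
\begin{equation}\label{sector}
|\gamma-m\Gamma|\le\frac{\kappa_G}{u}\,E .
\end{equation}
It remains to show that bound states have only a surface energy. We replace $\Gamma_r$ by $\lambda\Gamma_r$ at fixed $H$. Let $\delta_m(\lambda)$ be the supremum of $|\gamma-m\lambda\Gamma|$ over all $m$-magnon bound states of all momenta, or zero if there are none.

\medskip\noindent\textbf{Result 2.} \emph{Assume Eqs.~\eqref{krein} and \eqref{tension}.}

\emph{(a) For each $\Lambda>0$ there is a constant $C$ such that, for every $m\ge2$ and $t\ge1$,}
\begin{equation}\label{arealaw}
\delta_m(\lambda)\le C\,t\,m^{1-1/d}
\end{equation}
\emph{for all $\lambda\in[0,\Lambda]$ outside a set of measure at most $Ce^{-t}$.}

\emph{(b) For almost every $\lambda>0$, $\delta_m(\lambda)=O(m^{1-1/d}\ln\ln m)$ as $m\to\infty$.}

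\emph{(c) For almost every $\lambda>0$, bound states exist for infinitely many $m$.}
\medskip

To show this, we allow $\lambda$ to be complex in $K_m=H-i\lambda X_G/2$, and define
\begin{equation}
E_m(\lambda)=\min\Re\spec K_m=-\ln\operatorname{spr}\big(e^{-K_m}\big),\qquad E_0=0,
\end{equation}
where $\operatorname{spr}$ is the spectral radius. These functions have four properties.

First, $E_m$ is superharmonic in $\lambda$. This follows from Vesentini's theorem, which states that $\ln\operatorname{spr}f(\lambda)$ is subharmonic for any analytic function $f$ with values in a Banach algebra \cite{Vesentini,Ransford}.

Second, $E_m\ge0$ in the strip $|\Im\lambda|<b$, where $b>0$ is chosen so that $b\kappa_G\le2u$. Indeed, the Hermitian part of $K_m$ is $H+(\Im\lambda)X_G/2$, which is non-negative there by Result 1. The strip is independent of $m$ and contains every physical value of $\lambda$. For real $\lambda$ and $m\ge1$, the same argument gives $E_m\ge u$.

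Third, $E_m(0)\le2^{d-1}Um^{1-1/d}$, by the variational principle. The trial state fills the first $m$ sites, in lexicographic order, of a cube of side $L=\lceil m^{1/d}\rceil$. Each line parallel to an axis meets this set in an interval, so $W\le L^{d-1}$, while $\av{X_V}=0$.

Fourth, $E_{n+n'}\le E_n+E_{n'}$. Spectral points of least real part lie on the boundary of the spectrum, and so have approximate eigenvectors, which we may take to have finite support. Two such vectors placed far apart form an approximate eigenvector of $K_{n+n'}$.

We now set $F_j=2^{-j}\sum_{n<2^j}E_n$, which is superharmonic and non-negative in the strip. For $2^{j-1}<m\le2^j$, the last two properties give
\begin{equation}
E_{m-1}\le\frac1m\sum_{n=0}^{m-1}(E_n+E_{m-1-n})\le4F_j,\qquad F_j(0)\le2^dUm^{1-1/d}.
\end{equation}
At every $Q$, the continuum contains a fragment of energy $E_{m-1}$ together with one magnon carrying the remaining momentum. Every bound state therefore has $E<E_{m-1}+U+\|V\|$, and Eq.~\eqref{sector} gives
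\begin{equation}\label{deltaF}
\delta_m(\lambda)\le\frac{\lambda\kappa_G}{u}\big[4F_j(\lambda)+U+\|V\|\big].
\end{equation}
A non-negative superharmonic function can be large only on a small set. Specifically, we show in Appendix~\ref{app:cartan} that for $t\ge1$
\begin{equation}\label{cartan}
\big|\{\lambda\in[0,\Lambda]:F_j(\lambda)>C't\,F_j(0)\}\big|\le C'e^{-t},
\end{equation}
where $C'$ depends only on $\Lambda$ and $b$. This proves (a).

For $t=2\ln(j+1)$, the measures in Eq.~\eqref{cartan} are summable over $j$. By the Borel--Cantelli lemma, almost every $\lambda\in[0,\Lambda]$ lies in only finitely many of these sets. Since $\Lambda$ is arbitrary, this proves (b).

For the same $\lambda$, the positive sequence $E_m/m$ tends to zero. There are then infinitely many $m$ for which $E_m/m<E_n/n$ for all $0<n<m$, and for these
\begin{equation}\label{binding}
E_m<\min_{0<n<m}(E_n+E_{m-n}).
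\end{equation}
Some $K_m(Q)$ therefore has a spectral point of energy $E_m$ below the continuum. We show in Appendix~\ref{app:hvz} that this point is an eigenvalue, which proves (c).

\section{Results for Chains}
\label{sec:results}

\subsection{Strong Ising Coupling}

For $d=1$ and strong Ising coupling, the exceptional set and the double logarithm can both be removed. We return to $\lambda=1$ and write $\kappa(\ell)=\kappa_V(\ell)+\kappa_G(\ell)/2$ and $\kappa=\kappa(\infty)$.

\medskip\noindent\textbf{Result 3.} \emph{(a) If $U>3\kappa(m)$, there is an $m$-magnon bound state at every $Q$. The lowest eigenvalue $\Omega_m(Q)$ is simple, and its energy lies at least $U-3\kappa(m)$ below the continuum. Every $m$-magnon bound state obeys}
\begin{equation}\label{chain}
|\gamma-m\Gamma|\le4\kappa_G(m).
\end{equation}

\emph{(b) If $U>3\kappa$, then $\Omega_m(Q)$ converges as $m\to\infty$, uniformly in $Q$, to a constant}
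\begin{equation}\label{limit}
\Omega_\infty=U-\frac1U\Big[2J_1^2+\sum_{r\ge2}(r+2)J_r^2\Big]+\mathcal R,\qquad|\mathcal R|\le\frac{9\kappa^3}{U(U-3\kappa)} .
\end{equation}

\emph{(c) If Eq.~\eqref{krein} fails, the growth allowed by Eq.~\eqref{chain} is attained. For $V=G/2$, $U=300\kappa_G(m)$ and large $m$, the lowest bound state has $m\Gamma-\gamma\ge c\,\kappa_G(m)$, with an absolute constant $c>0$.}
\medskip

The derivation is given in Appendix~\ref{app:chain}. Equation~\eqref{limit} shows that a large droplet decays like $m$ independent atoms, apart from a fixed contribution from its two ends,
\begin{equation}\label{edge}
\lim_{m\to\infty}(\gamma-m\Gamma)=-\frac2U\Big[2V_1\Gamma_1+\sum_{r\ge2}(r+2)V_r\Gamma_r\Big]-2\Im\mathcal R .
\end{equation}
To leading order, the ends are subradiant when the exchange and the dissipation have the same sign, and superradiant when they have opposite signs.

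\subsection{Nearest- and Next-Nearest-Neighbour Models}

When only $J_1$ is nonzero, the Bethe string has the known dispersion \cite{Zhang}
\begin{equation}
\Omega_m(Q)=U+2J_1\frac{\sinh[(m-1)\eta]+\sinh\eta\cos Q}{\sinh m\eta},\qquad\cosh\eta=-\frac U{2J_1}.
\end{equation}
For $m=2$ this is the result of Refs.~\cite{Longo,PC}. At strong coupling it tends to $(U^2-4J_1^2)^{1/2}=U-2J_1^2/U+\dots$ as $m\to\infty$, which checks Eq.~\eqref{limit}.

The next-nearest-neighbour model was solved in Ref.~\cite{PC} for two magnons. For $U>3\kappa$, Result 3 shows that it binds any number of magnons, with an end contribution $-4(V_1\Gamma_1+2V_2\Gamma_2)/U$ to leading order.

\subsection{Photonic Crystal Waveguide Model}

For the lossy waveguide of Ref.~\cite{PC}, the couplings at $r\ne0$ are $J_r=\mathcal Ae^{ik_{wg}|r|-|r|/\xi}$, with complex amplitude $\mathcal A$ and attenuation length $\xi$. For $M=V$ and $M=G/2$, summing geometric series gives $\|M\|\le2|\mathcal A|\xi$ and $p_M(\infty)^2\le|\mathcal A|^2\xi^2/2$. Thus $\kappa$ and $\kappa_G$ are both less than $31|\mathcal A|\xi$. Bound states of every size and momentum therefore exist when
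\begin{equation}
U\ge93|\mathcal A|\xi,
\end{equation}
and they obey $|\gamma-m\Gamma|\le124|\mathcal A|\xi$.

A term-by-term estimate would require $U$ to grow as $\xi^2$. Linear growth is already needed to satisfy Eq.~\eqref{tension}. At the centre of the photonic band, where $\mathcal A=-i\Gamma/2$ and $k_{wg}=\pi/2$, the lowest single-magnon energy is $U-|\mathcal A|\xi/2+O(|\mathcal A|)$.

\subsection{Free-Space Model}

For atoms in free space, the outcome depends on the polarisation \cite{Asenjo}. Dipoles along the chain have $J_r=O(r^{-2})$. Then $\kappa$ is finite and Result 3 applies, even though $\sum_r|rJ_r|$ diverges.

Dipoles perpendicular to the chain have $\Gamma_r=3\Gamma\sin(k_0r)/(2k_0r)+O(r^{-2})$, where $k_0$ is the resonant wavenumber. Here $\Gamma(k)$ is bounded, but $p_G(\ell)^2\sim(3\Gamma/2k_0)^2\ln\ell$ for $k_0\notin\pi\mathbb Z$. Result 1 gives
\begin{equation}
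\mathcal X_G(m,w)\asymp\Gamma\,w\sqrt{1+\ln(m/w)},\qquad5\le w\le m,
\end{equation}
with constants depending on $k_0$. This polarisation is thus exactly marginal for the area law. The statement concerns instantaneous rates only, since these couplings do not meet the continuity assumption of Results 2 and 3.

\section{Discussion}
\label{sec:discussion}

Equation~\eqref{window} confirms the extensions to more magnons and higher dimensions anticipated in Ref.~\cite{PC}. The extension to larger spin is false. Consider a spin-$s$ XXZ chain with $s\ge1$, nearest-neighbour couplings, jump operators $S_j^-$, and a single-ion term $-D_z\sum_j(S_j^z)^2$ with $D_z>0$. Let $|0\rangle$ be the state without magnons. The single-ion bound state \cite{Silberglitt} at $Q=\pi$ is $\sum_j(-1)^j(S_j^+)^2|0\rangle$. It remains an exact eigenstate with dissipation, because the complex hopping amplitudes from adjacent sites cancel, and it lies $2D_z$ below the continuum. Since $S^+S^-=n(2s+1-n)$ on a site with $n$ magnons, its decay rate is $(4s-2)\Gamma$. Any two free magnons decay at a rate of at least $4s(\Gamma-2|\Gamma_1|)$. The bound state therefore outlives every free pair when $|\Gamma_1|<\Gamma/(4s)$.

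Our results have some limits. The constants are not optimised, so the gain over Eq.~\eqref{window} is for large $m$. The lower bound in Result 1 is a supremum over states, and we have shown that bound states attain the surface scaling only in chains. We do not know whether the exceptional set and the factor $\ln\ln m$ in Result 2 are necessary. Finally, $\gamma$ describes the first emission from a droplet. Each emission can create new domain walls, and it would be interesting to use Result 1, which holds at every instant, to bound how quickly cooperative decay then builds up.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the cooperative part of the decay rate of a magnon bound state is controlled by its surface. This follows from an inequality between the emission rate and the number of domain walls, which is optimal up to a constant for every bounded $\Gamma(k)$. In the Ising regime, the resulting area law holds up to a double logarithm in any dimension and for almost every strength of dissipation obeying Eq.~\eqref{krein}. In chains with strong Ising coupling it holds without exception. The decay rate per magnon of a large bound state, which the continuum bound only places within the single-magnon band, therefore converges to the rate of an isolated atom.

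\appendix

\section{Deriving the Lower Bound}
\label{app:lower}

Let $\ell=m/w$, $L=\lceil4\ell\rceil$ and $q=\lfloor m/L^d\rfloor$. The assumptions on $w$ give $L\le5\ell\le m^{1/d}$, so $q\ge1$. Any number of magnons up to $m$ fits in $q+1$ distant cubes of side $L$, which we fill one after another in lexicographic order. Such a configuration has $W\le2qL^{d-1}\le w/2$. We set $n=\lfloor w/4\rfloor\ge w/8$, and abbreviate $\mathcal X=\mathcal X_M(m,w)$ and $p=p_M(\ell)$. Note that flipping one spin changes $W$ by at most one.

For the first trial state, we place $m-n$ magnons in the cubes. The other $n$ go in disjoint translates of a finitely supported wave packet, in which the average of $M$ is close to $\|M\|$ in modulus. Each region has a definite magnon number, so cross terms vanish and
\begin{equation}\label{low1}
\mathcal X\ge n\|M\|\ge w\|M\|/8 .
\end{equation}

For the second, we place all $m$ magnons in the cubes and call the occupied set $D$. Let $\tilde M_{xy}=M_{xy}$ if both sites lie in a large finite box containing $D$ and exactly one of them is in $D$, and let $\tilde M_{xy}=0$ otherwise. Then $\|\tilde M\|\le\|M\|$. A translation by $r$ moves at least $L^{d-1}\min(L,|r|)$ sites out of a full cube, and $qL^{d-1}\ge m/(2L)\ge w/10$. For sufficiently distant cubes and a sufficiently large box, we therefore have
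\begin{equation}
P_D\equiv\tfrac12\sum_{x,y}\tilde M_{xy}^2\ge\frac{wp^2}{11d}.
\end{equation}

Let $c_x=\sigma_x^+$ on $D$ and $c_x=\sigma_x^-$ elsewhere, and let $\nu_x=c_x^\dagger c_x$. The part of $X_M$ that creates a magnon--hole pair in the box is $T=\frac12\sum_{x,y}\tilde M_{xy}c_x^\dagger c_y^\dagger$. With $Z_x=\sum_y\tilde M_{xy}c_y$ and $[c_x,c_y^\dagger]=\delta_{xy}(1-2\nu_x)$, we find
\begin{equation}
[T^\dagger,T]=\sum_x(1-2\nu_x)Z_x^\dagger Z_x+\tfrac12\sum_{x,y}\tilde M_{xy}^2(1-2\nu_x)(1-2\nu_y).
\end{equation}
Consider states with $\sum_x\nu_x=2k$. Since $\nu_x$ commutes with $Z_x$, the first sum is at least $-\sum_xZ_x^\dagger Z_x\ge-2k\|M\|^2$. Since $\sum_y\tilde M_{xy}^2\le\|M\|^2$, the second is at least $P_D-4k\|M\|^2$.

Suppose that $P_D>6n\|M\|^2$. We define unit vectors by $\phi_0=|D\rangle$ and $T\phi_k=b_{k+1}\phi_{k+1}$, with $b_0=0$ and $b_{k+1}=\|T\phi_k\|$. Because $\|T^\dagger\phi_k\|\ge b_k$, we obtain
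\begin{equation}
b_{k+1}^2\ge b_k^2+P_D-6k\|M\|^2 .
\end{equation}
Thus $\phi_1,\dots,\phi_n$ are well defined and $b_n^2\ge nP_D/2$. The two states $(\phi_{n-1}\pm\phi_n)/\sqrt2$ have $W\le w/2+2n\le w$, and their averages of $X_M$ differ by $2b_n$. Hence $\mathcal X^2\ge nP_D/2$.

If instead $P_D\le6n\|M\|^2$, Eq.~\eqref{low1} gives $\mathcal X^2\ge nP_D/6$. In both cases $\mathcal X\ge wp/(23\sqrt d)$. Together with Eq.~\eqref{low1}, this yields $w\kappa_M(\ell)\le(56+46\sqrt d)\mathcal X\le102\sqrt d\,\mathcal X$.

\section{Bounding the Exceptional Set}
\label{app:cartan}

Equation~\eqref{cartan} is an estimate of Cartan type, which we derive for completeness. The map $x=\tanh(\pi\lambda/4b)$ takes the strip to the unit disc, and takes $[0,\Lambda]$ to $[0,1-2\epsilon]$ for some $\epsilon>0$. By the Riesz decomposition \cite{Ransford}, a non-negative superharmonic function on the disc with $0<F(0)<\infty$ can be written
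\begin{equation}
F(x)=h(x)+\int g(x,a)\,d\mu(a),\qquad g(x,a)=\ln\left|\frac{1-\bar ax}{x-a}\right|=\frac12\ln\left[1+\frac{(1-|x|^2)(1-|a|^2)}{|x-a|^2}\right],
\end{equation}
where $h\ge0$ is harmonic and $\mu$ is a positive measure.

Let $x\in[0,1-2\epsilon]$. Harnack's inequality gives $h(x)\le h(0)/\epsilon$. For $|a|\ge1-\epsilon$, we have $g(x,a)\le(1-|a|^2)/(2\epsilon^2)\le g(0,a)/\epsilon^2$. For $|a|<1-\epsilon$, we have $g(0,a)\ge\epsilon$ and $g(x,a)\le\ln(2/|x-a|)$. Hence
\begin{equation}
F(x)\le F(0)\left[\epsilon^{-2}+\epsilon^{-1}\Phi(x)\right],\qquad\Phi(x)=\int\ln\frac2{|x-a|}\,d\mu'(a),
\end{equation}
where $\mu'$ is the probability measure proportional to $g(0,a)\,d\mu(a)$. We set $\Phi=0$ if $\mu=0$. Jensen's inequality gives
\begin{equation}
\int_0^1e^{\Phi/2}dx\le\sup_a\int_0^1\sqrt{2/|x-a|}\,dx\le4,
\end{equation}
so $\Phi>2t$ on a set of measure at most $4e^{-t}$. Since $d\lambda/dx$ is bounded on $[0,1-2\epsilon]$, Eq.~\eqref{cartan} follows.

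\section{Existence of the Bound State}
\label{app:hvz}

We adapt the geometric proof of the Hunziker--van Winter--Zhislin theorem \cite{CFKS}. Suppose that Eq.~\eqref{binding} holds, and that $\Omega\in\spec K_m(Q)$ has real part $E_m$. As $\Omega$ is a boundary point of the spectrum, there are unit vectors $\psi_l$ with $(K_m(Q)-\Omega)\psi_l\to0$. Any nonzero weak limit of a subsequence is an eigenvector, so we need only exclude the case that $\psi_l\to0$ weakly.

We label the magnons, and let $K_m(Q)$ act on functions of $m$ distinct positions. Let $\Delta$ be the diameter of a configuration. For a nonempty proper subset $a$ of the labels, let $\Delta_a$ be the distance between this group and the remaining magnons. We set $\chi_a=\theta(m\Delta_a/\Delta)$, where $\theta$ is Lipschitz, vanishes below $1/2$ and equals one above $1$. Along the coordinate that realises the diameter, there is a gap of at least $\Delta/m$, so some $\chi_a$ equals one in every configuration. Passing to a subsequence, we therefore have $\|\chi_a\psi_l\|^2\ge2^{-m}$ for a fixed $a$, containing $n$ labels.

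Let $K'=K_n\otimes1+1\otimes K_{m-n}$ describe the two groups without mutual interaction. The operator $K'(Q)\chi_a-\chi_aK_m(Q)$ is compact. To see this, suppose first that the range is finite. At large $\Delta$, the groups do not interact on the support of $\chi_a$, and one hop changes $\chi_a$ by $O(1/\Delta)$. Moreover, only finitely many configurations, up to translation, have a given diameter. This proves compactness for finite range, and the general case is a norm limit.

It follows that $(K'(Q)-\Omega)\chi_a\psi_l\to0$. The vectors $\chi_a\psi_l$ are symmetric within each group, so $\Omega\in\spec K'$. But $e^{-K'}=e^{-K_n}\otimes e^{-K_{m-n}}$ has spectral radius $e^{-E_n-E_{m-n}}$. Thus $E_m\ge E_n+E_{m-n}$, which contradicts Eq.~\eqref{binding}.

\section{Bound State Solution at Strong Ising Coupling}
\label{app:chain}

We use analytic perturbation theory \cite{Kato}, with Result 1 supplying the control in $m$. For a convergent expansion in the closed nearest-neighbour chain, see Ref.~\cite{Kennedy}.

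\emph{Part (a).} Since $W\ge1$, Result 1 gives $\|W^{-1/2}X_JW^{-1/2}\|\le\kappa(m)$ in every sector with between $1$ and $m$ magnons. The factorisation
\begin{equation}
UW+zX_J-\Omega=W^{1/2}\left[U-\Omega W^{-1}+zW^{-1/2}X_JW^{-1/2}\right]W^{1/2}
\end{equation}
shows that the spectrum of $UW+zX_J$ lies in the discs $|\Omega-nU|\le n|z|\kappa(m)$, with $n=1,2,\dots$. For $|z|<U/[3\kappa(m)]$, the circle $|\Omega-U|=U/3$ separates the first disc from all the others. At $z=0$ and fixed $Q$ it encloses one simple eigenvalue, belonging to the single cluster. It therefore encloses one simple eigenvalue $U+f(z)$ for all these $z$, where $f$ is analytic and $|f(z)|\le|z|\kappa(m)$.

At $z=1$, this eigenvalue has energy at most $U+\kappa(m)$, whereas each fragment has energy at least $U-\kappa(m)$. This gives the stated gap. The lowest bands of two fragments show that the continuum begins at or below $2[U+\kappa(m)]$. Since $H\ge[U-\kappa(m)]W$, every bound state has $\av W<4$, and Result 1 gives Eq.~\eqref{chain}.

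\emph{Part (b).} Cauchy's estimate for $f(z)/z$ bounds the Taylor coefficients of $f$ by
\begin{equation}\label{cauchy}
|f_n|\le\kappa(m)\,[3\kappa(m)/U]^{n-1}.
\end{equation}
Summing over $n\ge3$ and using $\kappa(m)\le\kappa$ gives the bound on $\mathcal R$.

Suppose first that $J$ has finite range $R$. The coefficient $f_n$ is built from sequences of at most $n$ hops which begin and end with a single cluster. These hops occur within a distance $nR$ of the ends of the cluster. For $m>2nR+2$, the two end regions are separated by occupied sites and each conserves its magnon number. The cluster must then return to its original position, and $f_n$ is independent of $m$ and $Q$. With Eq.~\eqref{cauchy}, this proves uniform convergence.

For large $m$ we have $f_1=0$. At second order, each end allows $r$ outward hops of length $r$. The hop with $r=1$ raises $W$ by one. For $r\ge2$, two of the hops raise $W$ by one and the other $r-2$ raise it by two. Summing over both ends gives $f_2=-[2J_1^2+\sum_{r\ge2}(r+2)J_r^2]/U$.

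For general $J$, let $J'=V'-iG'/2$ be a Fej\'er mean. Its value of $\kappa$ is no larger than that of $J$. Also, $\epsilon=\kappa_{V-V'}+\kappa_{G-G'}/2$ tends to zero as the range grows, by uniform convergence of $J'(k)$ and dominated convergence in Eq.~\eqref{kappa}. For the couplings $J'+y(J-J')$, the eigenvalue is analytic in $y$ and stays within $U/3$ of $U$ when $|y|\epsilon<U/3-\kappa$. For small $\epsilon$, the Schwarz lemma then shows that the eigenvalues for $J$ and $J'$ differ by at most $2U\epsilon/(U-3\kappa)$, uniformly in $m$ and $Q$. Both the convergence and Eq.~\eqref{limit} therefore carry over to $J$.

\emph{Part (c).} Here $J_r^2=-iG_r^2/2$ and $\kappa(m)=\kappa_G(m)=2p+7\|G\|$, where $p=p_G(m)\to\infty$. The first-order term is $f_1=2J_m\cos Q=O(\|G\|)$. There are $\min(m,|r|)$ hops out of the cluster with displacement $r$. Each raises $W$ by two, unless it starts at an end site or finishes next to the cluster. These exceptions, and the two-hop processes that translate the cluster, contribute $O(\sum_r|J_r|^2/U)$ to $f_2$ by the Cauchy--Schwarz inequality. Hence
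\begin{equation}
f_2=\frac{ip^2}{4U}+O\big(\|G\|^2/U\big).
\end{equation}
Setting $U=300\kappa(m)$ and using Eq.~\eqref{cauchy} for the higher orders, we obtain
\begin{equation}
m\Gamma-\gamma=2\Im f(1)\ge\left(\frac1{1200}-\frac1{2475}\right)p-O(\|G\|),
\end{equation}
which proves the claim.

\begin{thebibliography}{99}
\bibitem{Bethe} H. Bethe, Z. Phys. \textbf{71}, 205 (1931).
\bibitem{Wortis} M. Wortis, Phys. Rev. \textbf{132}, 85 (1963).
\bibitem{Fukuhara} T. Fukuhara \emph{et al.}, Nature \textbf{502}, 76 (2013).
\bibitem{NS} B. Nachtergaele and S. Starr, Commun. Math. Phys. \textbf{218}, 569 (2001).
\bibitem{Kennedy} T. Kennedy, \emph{Expansions for droplet states in the ferromagnetic XXZ Heisenberg chain}, arXiv:math-ph/0310059.
\bibitem{FS} C. Fischbacher and G. Stolz, \emph{Droplet states in quantum XXZ spin systems on general graphs}, arXiv:1712.10276.
\bibitem{Longo} P. Longo and J. Evers, Phys. Rev. A \textbf{90}, 063834 (2014).
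\bibitem{PC} C. D. Parmee and N. R. Cooper, Phys. Rev. A \textbf{99}, 063615 (2019), arXiv:1812.07893.
\bibitem{ZYM} Y.-X. Zhang, C. Yu, and K. M{\o}lmer, Phys. Rev. Research \textbf{2}, 013173 (2020), arXiv:1908.01818.
\bibitem{Poddubny} A. N. Poddubny, Phys. Rev. A \textbf{101}, 043845 (2020).
\bibitem{Mok} W.-K. Mok, A. Poddar, E. Sierra, C. C. Rusconi, J. Preskill, and A. Asenjo-Garcia, \emph{Universal scaling laws for correlated decay of many-body quantum systems}, arXiv:2406.00722.
\bibitem{Rusconi} C. C. Rusconi, E. Sierra, W.-K. Mok, A. Poddar, S. B. J\"ager, and A. Asenjo-Garcia, \emph{Optical depth dictates universal bounds on many-body decay in atomic ensembles}, arXiv:2604.24680.
\bibitem{Zhang} K.-L. Zhang, \emph{Dynamical transitions between scattering and bound states of magnons driven by complex interactions}, arXiv:2612.36717.
\bibitem{Vesentini} E. Vesentini, Boll. Un. Mat. Ital. (4) \textbf{1}, 427 (1968).
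\bibitem{Bendixson} I. Bendixson, Acta Math. \textbf{25}, 359 (1902).
\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed. (Springer, 2006).
\bibitem{Shale} D. Shale, Trans. Amer. Math. Soc. \textbf{103}, 149 (1962).
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{Asenjo} A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble, and D. E. Chang, Phys. Rev. X \textbf{7}, 031024 (2017).
\bibitem{Silberglitt} R. Silberglitt and J. B. Torrance, Phys. Rev. B \textbf{2}, 772 (1970).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, 1987), Chap.~3.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1966).
\end{thebibliography}

\end{document}
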